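\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\oo}{\mathcal O}
\newcommand{\bG}{\mathbf G}\newcommand{\bP}{\mathbf P}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bZ}{\mathbf Z}\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}\newcommand{\f}{\mathbf f}\newcommand{\m}{\mathsf m}
\newcommand{\W}{\mathcal W}\newcommand{\D}{\mathcal D}\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Nm}{\mathrm N}\newcommand{\SL}{\mathrm{SL}}
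\newcommand{\avg}{\operatorname*{avg}}

\begin{document}
\title[Quaternionic Eisenstein series on $\mathrm U(2,n)$]{Rationality of quaternionic Eisenstein series on $\mathrm U(2,n)$ in all weights and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be the unitary group of a Hermitian space of signature $(2,n)$ over an imaginary quadratic field. Kim and Shan proved that the level one Heisenberg Eisenstein series of weight $\ell>n$ on $\bG$ has rational Fourier coefficients with bounded denominators, provided that $n\equiv2\bmod 4$, the discriminant is odd and the space is split at all primes. We remove all these hypotheses. We also show that the continued series is a quaternionic modular form for every $\ell\ge (n-1)/2$ other than $n/2$, and is never a non-zero one for $\ell<n/2-1$. For maximal lattices we settle the two remaining weights and give the Fourier expansion in closed form. The same method proves the conjecture of Kim and Shan on a Saito--Kurokawa type lift.
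\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Holomorphic Eisenstein series have algebraic Fourier coefficients in great generality. This includes arbitrary levels, and many weights in which the series is only defined by analytic continuation \cite{He,Sh}. One would like the same for quaternionic modular forms, which are attached to the representations of Gross and Wallach \cite{GW}. Their Fourier expansion was constructed by Pollack \cite{Po1} and, for $\mathrm U(2,n)$, by Hilado, McGlade and Yan \cite{HMY}.

After related work on $\mathrm{SO}(3,n+1)$ \cite{Po2,KY1}, Kim and Shan \cite{KS} proved rationality and boundedness of denominators for the weight $\ell$ Heisenberg Eisenstein series on $\mathrm U(2,n)$. They assume that $n\equiv2\bmod4$, that the discriminant is odd, that the Hermitian space is split at all primes, that the level is one, and that $\ell>n$. We show that none of these assumptions is needed.

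Let $E$ be an imaginary quadratic field of discriminant $-D$, let $V$ be any Hermitian space over $E$ of signature $(2,n)$ with $n\ge1$, and put $Q(v)=\langle v,v\rangle$ and $\bG=\mathrm U(V)$. Let $\bP=\bM\bN$ be the stabilizer of an isotropic line. Then $\bM=\mathrm{Res}_{E/\Q}\mathbb G_m\times\mathrm U(V_0)$ with $V_0$ of signature $(1,n-1)$. We write $\m$ for the inclusion of the first factor, $\nu$ for the projection onto it, and $\bZ$ for the center of $\bN$. A quaternionic modular form $F$ has an expansion
\[
F_{\bZ}(g_fg_\infty)=F_{\bN}(g_fg_\infty)+\sum_{0\ne T\in V_0,\ Q(T)\ge0}a_T(g_f)\W_T(g_\infty).
\]
Let $\ell\geq 1$, let $\Phi$ be a Schwartz function on $V(\A_f)$, and let $\chi$ be a Hecke character of $E$ of finite order. In \S\ref{s:eis} we attach to these data an Eisenstein series $E_\ell(g,s)$ induced from $\chi(\nu)|\nu|^s$. Up to normalization, all standard sections at the finite places arise in this way. We say that $E_\ell$ is \emph{quaternionic} if it is holomorphic at $s=\ell+1$ and its value there is a quaternionic modular form of weight $\ell$. Let $k$ be the field generated by the values of $\Phi$ and $\chi$, and put
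\[
\kappa=2\ell-n+2 .
\]

\begin{thm}\label{main}
Let $E,V,\ell,\Phi,\chi$ be arbitrary.
\begin{enumerate}
\item If $\kappa=1$ or $\kappa\ge3$, then $E_\ell$ is quaternionic. If $\kappa<0$ and $E_\ell$ is quaternionic, then $E_\ell(g,\ell+1)=0$.
\item Suppose that $\kappa\ge0$ and that $E_\ell$ is quaternionic. Then its Fourier expansion at $s=\ell+1$ has the following properties.
\begin{itemize}
\item For fixed $g_f$, all the $a_T(g_f)$ lie in one finitely generated $\Z$-submodule of $k\Q^{\rm ab}$.
\item If $\Phi$ is invariant under $\m(\widehat\Z^\times)$, then $a_T(g_f)\in k$ for $g_f\in\bM(\A_f)$.
\item At each $g\in\bM(\A)$ the constant term along $\bN$ is a $k$-multiple of
\[
|\nu(g)|^{\ell+1}\frac{L(\ell+1,\chi)}{\sqrt D\,\pi^{2\ell+1}}\,[u_1^\ell][u_2^\ell],
\]
plus, when $\kappa=1$, a $k$-multiple of the same expression for $\chi^{-1}$. Here $[u_1^\ell][u_2^\ell]$ is the basis vector defined in \S\ref{s:qmf}.
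\end{itemize}
\end{enumerate}
\end{thm}

At level one everything is explicit. Let $\varepsilon_n$ be the quadratic character of $E$ if $n$ is odd and the trivial character if $n$ is even, and let $B_{\kappa,\varepsilon_n}$ be the generalized Bernoulli number. The square-free integer $d_V$ and the maximal lattices $L_0\subset V_0$ and $L\subset V$ are defined in \S\ref{s:herm}.

\begin{thm}\label{levelone}
Let $\chi=1$ and let $\Phi$ be the characteristic function of $L\otimes\widehat\Z$. Then $E_\ell$ is quaternionic exactly in the cases
\[
\kappa\ge3;\qquad \kappa=2,\ d_V>1;\qquad \kappa=1;\qquad \kappa=0,\ d_V=1 .
\]
In these cases the constant term on $\bM(\A)$ is $\frac12c(0)\,\zeta_E'(-\ell)\,|\nu|^{\ell+1}[u_1^\ell][u_2^\ell]$, and
\[
a_T(1)=\sum_{\fa\subset\oo_E,\ T\in\fa L_0^\#}\Nm\fa^{\ell}\;c_T\big(Q(T)/\Nm\fa\big).
\]
Here $c_T(0)=c(0)$ equals $1+(-1)^\ell$ if $\kappa=1$, and $1$ otherwise. For $m>0$, the number $c_T(m)$ is $0$ if $\kappa=0$. If $\kappa\ge1$ it is given by \eqref{cT}, and it is an integer multiple of
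\[
\frac{2\kappa}{B_{\kappa,\varepsilon_n}\prod_{p\mid d_V}(p^\kappa-\varepsilon_n(p))}.
\]
For $\kappa\ge2$ we have $a_T(1)\ne0$ if and only if $T\in L_0^\#$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item For odd $n$, \cite[Remark 1.2]{KS} expects the factor $\pi^\kappa/\zeta(\kappa)$, which is not known to be algebraic. The factor that actually occurs is $\pi^\kappa/L(\kappa,\varepsilon_n)$.
\item The condition $\kappa\ge0$ means $\ell\ge\lfloor(n-1)/2\rfloor$, which is the range of the continued quaternionic discrete series \cite[\S3.1]{HMY}. For $\kappa=0,2$ and general $\Phi$ we give no criterion for being quaternionic, but rationality holds whenever the series is so.
\item We index characters by $\Tr\langle T,\cdot\rangle$ and give $\bN(\Q)\backslash\bN(\A)$ volume one. Our index is that of \cite{KS} divided by $\sqrt{-D}$. The ratio of rank $2$ to rank $1$ coefficients that we obtain differs from the one printed there by powers of $2$ and $D$ independent of $T$.
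\end{enumerate}
\end{rmk}

\begin{thm}\label{SKintro}
The Saito--Kurokawa type lift of \cite[Conjecture 6.2]{KS} exists: the series proposed there is the $\bZ$-constant term of a cuspidal quaternionic Hecke eigenform.
\end{thm}

We do not evaluate local Jacquet integrals as in \cite{KS}. Instead we write $E_\ell(g,s)$ as a finite sum of theta lifts of vector-valued elliptic Eisenstein series of weight $\kappa$.
\begin{itemize}
\item The theta kernel decreases rapidly, so this identity persists outside the range of convergence.
\item The Fourier coefficients of a lift are finite sums of elliptic Fourier coefficients. A single integral over $\C$ gives the archimedean factor in both non-zero ranks.
\item For $\kappa\le0$ we combine this with the functional equation of $E_\ell$.
\end{itemize}

\begin{rmk}
Theta lifts of cusp forms to $\mathrm U(2,n)$ were shown in \cite{HMY} to be quaternionic and to preserve algebraicity, for $\ell>n+1$ and suitable data. Our unfolding follows Borcherds \cite{Bo}. The realization of Eisenstein series as theta lifts appears in \cite{KR}, and Kiefer \cite{Ki} used it in low weight on $\mathrm O(2,l)$. Rationality for elliptic Eisenstein series with values in the Weil representation is studied in \cite{BK,Mc,Sc,Wi}; we prove the version that we need. The interpolation argument in \S\ref{s:SK} is Ikeda's \cite{Ik}. An analogue of Theorem \ref{SKintro} for $\mathrm{SO}(3,n+1)$, where the lift is not cuspidal, is proved in \cite{KY2}.
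\end{rmk}

Section \ref{s:prelim} fixes notation, and Section \ref{s:QHE} expresses $E_\ell$ as a theta lift. Section \ref{s:rank2} treats the coefficients of rank $2$. Section \ref{s:lower} treats the lower ranks and proves Theorems \ref{main} and \ref{levelone}. Section \ref{s:SK} proves Theorem \ref{SKintro}.

\section{Preliminaries on the unitary groups}\label{s:prelim}

Fix $E\subset\C$. Let $\oo=\oo_E$, let $\fd=\sqrt{-D}\,\oo$, and let $\varepsilon=\otimes\varepsilon_v$ be the quadratic character of $E$. The conductor of $\varepsilon_n$ is denoted by $D_n$, so $D_n=D$ or $1$. Put $e(x)=e^{2\pi ix}$, and let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty=e$. For an id\`ele $t$ of $E$, $|t|$ is its id\`ele norm. We give volume one to $\widehat\oo^\times\subset\A_{E,f}^\times$ and to $\fd^{-1}\widehat\oo\subset\A_{E,f}$. On $\C$ we use $2\sqrt D$ times Lebesgue measure, so that $E\backslash\A_E$ has volume one.

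\subsection{Hermitian spaces}\label{s:herm}
The form $\langle\,,\rangle$ is linear in the first variable. Write $V=Eb_1\oplus V_0\oplus Eb_2$ with $b_1,b_2$ isotropic and orthogonal to $V_0$, and $\langle b_1,b_2\rangle=1$. Put $u_1=(b_1+b_2)/\sqrt2$ and fix $u_2\in V_0(\R)$ with $Q(u_2)=1$. Let $V^+=\C u_1\oplus\C u_2$, let $V^-$ be its orthogonal complement, and write $v=v_++v_-$ accordingly.

If $n$ is even, $d_V$ is the product of the primes at which $V$ is not split. If $n$ is odd, put $\Delta=(-1)^{(n+1)/2}\det V$, and let $d_V$ be the product of the inert primes at which $\Delta$ has odd valuation.

Let $L_0\subset V_0$ be an $\oo$-lattice which is maximal subject to $Q(L_0)\subset\Z$, and put
\[
L=\fd^{-1}b_1\oplus L_0\oplus\oo b_2 .
\]
The symbol $\#$ denotes the dual for $\Tr\langle\,,\rangle$. By \cite[\S\S4--5]{Sh}, the quadratic $\Z_p$-lattice $(L_p,Q)$ is the orthogonal sum of a split unimodular lattice and
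\[
L_p^{\rm an}=\{x\in V_p^{\rm an}:Q(x)\in\Z_p\}.
\]
Here the anisotropic kernel $V_p^{\rm an}$ is $(E_p,\Delta\Nm)$ if $n$ is odd and $E_p$ is a field. It is the quaternion division algebra with its norm if $n$ is even and $p\mid d_V$. Otherwise it is zero. In particular $|L^\#/L|=D_nd_V^2$, and an element $v\in L^\#$ with $Q(v)\in\Z$ lies in $L$.

\subsection{The Heisenberg parabolic subgroup}
The group $\bG$ acts on the right, $K_\infty=\mathrm U(V^+)\times\mathrm U(V^-)$, and $\bP$ is the stabilizer of $Eb_1$. For $w\in V_0$, the elements $(z,h)\in\bM$ and $n(a,\lambda)\in\bN$, where $a\in V_0$ and $\bar\lambda=-\lambda$, act by
\begin{align*}
(z,h):&\quad b_1\mapsto z^{-1}b_1,\quad w\mapsto wh,\quad b_2\mapsto\bar zb_2,\\
n(a,\lambda):&\quad b_1\mapsto b_1,\quad w\mapsto w-\langle w,a\rangle b_1,\quad b_2\mapsto b_2+a+(\lambda-\tfrac12Q(a))b_1 .
\end{align*}
Thus $\m(z)=(z,1)$ and $\bZ=\{n(0,\lambda)\}$. For real $r>0$, $\m(r)$ is taken in $\bM(\R)$. A function has \emph{degree} $j$ if it is multiplied by $r^j$ under $g\mapsto\m(r)g$.

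For $T\in V_0$ put $\chi_T(n(a,\lambda))=\psi(\Tr\langle T,a\rangle)$, and let $F_T$ be the corresponding Fourier coefficient of an automorphic function $F$. A vector $T\ne0$ has rank $1$ if $Q(T)=0$, and rank $2$ otherwise.

\section{Quaternionic Heisenberg Eisenstein series}\label{s:QHE}

\subsection{Quaternionic modular forms}\label{s:qmf}
Let $\mathbb V_\ell=\mathrm{Sym}^{2\ell}V^+\otimes\det^{-\ell}$, with basis $[u_1^{\ell-j}][u_2^{\ell+j}]$ for $|j|\le\ell$, where $[u^i]=u^i/i!$. We call the component $j=0$ the \emph{middle} one. The Schmid operators $\D^\pm$ differentiate along the two summands $\mathfrak p^\pm$ of the complexified Cartan complement, and then contract to $\mathrm{Sym}^{2\ell-1}V^+$ \cite[\S3.1]{HMY}. A \emph{quaternionic modular form of weight $\ell$} is a smooth $K_\infty$-equivariant function $\bG(\Q)\backslash\bG(\A)\to\mathbb V_\ell$ of moderate growth which is killed by $\D^\pm$.

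Let $F:\bG(\R)\to\mathbb V_\ell$ be $K_\infty$-equivariant and killed by $\D^\pm$. We use the following two facts, and only for $\kappa\ge0$.
\begin{itemize}
\item[(W)] Let $T\ne0$, and suppose that $F$ has moderate growth and transforms by $\chi_T$ under $\bN(\R)$. If $Q(T)<0$, then $F=0$. If $Q(T)\ge0$, then $F$ is a multiple of one such function $\W_T$, whose middle component at $1$ is $K_0(4\sqrt2\pi|\langle T,u_2\rangle|)$ \cite[Theorem 3.5]{HMY}.
\item[(C)] If $F$ is left $\bN(\R)$-invariant, its $j$th component on $\bM(\R)$ has degree $2\ell+2-|j|$. See \cite[Proposition 3.10]{HMY} and the proof of \cite[Proposition 5.8]{KS}. In particular, such an $F$ of degree $2$ is zero.
\end{itemize}

For $v_+=\alpha u_1+\beta u_2$ put
\[
A=\alpha u_1+\beta u_2,\quad B=\bar\alpha u_2-\bar\beta u_1,\quad R=|\alpha|^2+|\beta|^2,\quad \cP(v)=A^\ell B^\ell .
\]
The polynomial $\cP:V(\R)\to\mathbb V_\ell$ is $K_\infty$-equivariant. Every product $A^iB^j$ is killed by $\partial_\alpha\partial_{\bar\alpha}+\partial_\beta\partial_{\bar\beta}$. Put $\cP^+=A^{\ell-1}B^\ell\otimes v_-$ and $\cP^-=A^\ell B^{\ell-1}\otimes\bar v_-$.

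\begin{lemma}\label{schmid}
Let $\Xi$ be a smooth function of one variable. Up to a fixed non-zero constant, $\D^\pm$ sends $g\mapsto(\cP\,\Xi(R))(vg)$ to
\[
g\longmapsto\big(\cP^\pm\,(R\,\Xi'(R)+(2\ell+1)\Xi(R))\big)(vg).
\]
\end{lemma}
\begin{proof}
The function depends only on $(vg)_+$. An element $X$ of the Cartan complement moves $v_+$ in the direction $v_-X$. Hence $\D^+$ and $\D^-$ are, respectively, $v_-$ and $\bar v_-$ tensored with the $\mathrm{SU}(2)$-invariant contractions
\[
\partial_{u_1}\partial_\alpha+\partial_{u_2}\partial_\beta,\qquad \partial_{u_2}\partial_{\bar\alpha}-\partial_{u_1}\partial_{\bar\beta}.
\]
The first one sends $A^\ell B^\ell\Xi$ to
\[
\ell\,\Xi\,(\partial_{u_1}u_1+\partial_{u_2}u_2)A^{\ell-1}B^\ell+\Xi'\,(\bar\alpha\partial_{u_1}+\bar\beta\partial_{u_2})A^\ell B^\ell
=\ell A^{\ell-1}B^\ell\big((2\ell+1)\Xi+R\,\Xi'\big).
\]
The second computation is the same with $A$ and $B$ exchanged.
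\end{proof}

Put $\varphi_s=\cP R^{-s-\ell}$. By the lemma, $g\mapsto\varphi_s(b_1g)$ is killed by $\D^\pm$ if and only if $s=\ell+1$.

\subsection{The Heisenberg Eisenstein series $E_\ell$}\label{s:eis}
Set $C_\ell=(-1)^\ell8^{-\ell-1}\pi^{-2\ell-1}D^{-1/2}$ and
\[
f_\ell(g,s)=C_\ell\,\varphi_s(b_1g_\infty)\int_{\A_{E,f}^\times}\chi(t)|t|^s\Phi(tb_1g_f)\,dt,\qquad
E_\ell(g,s)=\sum_{\gamma\in\bP(\Q)\backslash\bG(\Q)}f_\ell(\gamma g,s).
\]
The series converges for $\operatorname{Re}s>n+1$. Note that $\varphi_s(b_1)=2^s(\ell!)^2[u_1^\ell][u_2^\ell]$.

Every standard section $f$ over $\A_f$ is obtained in this way, up to a constant times a partial $L$-function $L^S(s,\chi)$. Indeed, let $\prod K_p$ be the compact group on which $f$ is independent of $s$, and take $S$ large. Outside $S$ use the characteristic function of a self-dual lattice. At $S$ use a function whose restriction to the cone $Q=0$ is supported on $b_1K_S$ and takes the value $f(x)$ at $b_1x$ for $x\in K_S$.

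Let $\omega=\rho\otimes\omega_\infty$ be the Weil representation of $\SL_2(\A)$ attached to $(V,Q)$ and $\psi$, where $\rho$ acts on $\mathcal S=\mathcal S(V(\A_f))$. For $\tau=x+iy$ in the upper half plane $\mathfrak H$, put $G_y=\cP e^{-4\pi yR}$ and
\[
\theta(\tau,g;\Phi)=y^n\sum_{v\in V}\Phi(vg_f)\,G_y(vg_\infty)\,e(\bar\tau Q(v)).
\]
This is a Siegel theta series with a harmonic polynomial of bidegree $(2\ell,0)$ on a quadratic space of signature $(4,2n)$. Hence it has weight $\kappa$ (cf.\ \cite[Theorem 4.1]{Bo}):
\[
\theta(\gamma\tau,g;\rho(\gamma)\Phi)=(c\tau+d)^\kappa\theta(\tau,g;\Phi),\qquad \gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix}\in\SL_2(\Q).
\]
Since $\cP(0)=0$, for $y\ge1/2$ and fixed $g_f$ it is $O\big((y\|g_\infty\|)^{C}\exp(-y/(C\|g_\infty\|^2))\big)$ for some $C$. The same holds for its derivatives.

For $\mu\in\Q_{>0}$ let $\Gamma=\Gamma_\mu=\mathrm{diag}(\mu,1)\SL_2(\Z)\mathrm{diag}(\mu,1)^{-1}$. It has one cusp, of width $\mu$, with stabilizer $\Gamma_\infty$. By a \emph{form for $\Gamma$} we mean a smooth map $\f$ of moderate growth from $\mathfrak H$ to a finite-dimensional subspace of $\mathcal S$ such that $\f(\gamma\tau)=(c\bar\tau+d)^\kappa\rho(\gamma)\f(\tau)$ for $\gamma\in\Gamma$. Equivalently, $\f(\mu\tau)$ is a form for $\SL_2(\Z)$ and the quadratic form $\mu Q$. We write
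\[
\f(\tau)=\sum_{m\in\Q}c_m(y)\,e(-m\bar\tau),\qquad c_m(y)\in\mathcal S .
\]
If $\f$ is antiholomorphic, then $c_m$ is independent of $y$ and vanishes for $m<0$. The theta lift of $\f$ is
\[
\Theta(\f)(g)=\frac{C_\ell(4\pi)^{2\ell+1}}{(2\ell)!\,\mu}\int_{\Gamma\backslash\mathfrak H}\theta(\tau,g;\f(\tau))\,y^{\kappa-2}\,dx\,dy .
\]
By the bound above, it converges absolutely and has moderate growth.

\begin{prop}\label{liftQMF}
If $\f$ is antiholomorphic, then $\Theta(\f)$ is a quaternionic modular form of weight $\ell$.
\end{prop}
\begin{proof}
Define $\theta^\pm$ like $\theta$, with $y^{n+1}\cP^\pm$ in place of $y^n\cP$. The polynomials $\cP^\pm$ are harmonic of bidegree $(2\ell-1,1)$, so $\theta^\pm$ has weight $\kappa-2$ and decreases rapidly. By Lemma \ref{schmid}, $y^{\kappa-2}\D^\pm\theta$ is a constant multiple of $\partial_\tau(y^{\kappa-2}\theta^\pm)$. Since $\partial_\tau\f=0$, the integrand of $\D^\pm\Theta(\f)$ is a multiple of the differential of the $\Gamma$-invariant form $y^{\kappa-2}\theta^\pm(\tau,g;\f(\tau))\,d\bar\tau$. Now apply Stokes' theorem.
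\end{proof}

If $\Phi'\in\mathcal S$ is even and supported on $\{\mu Q\in\widehat\Z\}$, put
\[
\bE(\tau,\sigma;\Phi')=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(c\bar\tau+d)^{-\kappa}\operatorname{Im}(\gamma\tau)^\sigma\rho(\gamma)^{-1}\Phi'.
\]
Its components are classical real-analytic Eisenstein series. So it converges for $\operatorname{Re}(2\sigma+\kappa)>2$ and continues meromorphically, with moderate growth locally uniformly in $\sigma$.

Summing over isotropic vectors instead of isotropic lines, we have
\[
E_\ell(g,s)=C_\ell\int_{E^\times\backslash\A_{E,f}^\times}\chi(t)|t|^s\sum_{v\ne0,\ Q(v)=0}\Phi(tvg_f)\varphi_s(vg_\infty)\,dt .
\]
The domain is compact, and the integrand is invariant under a fixed open subgroup. So the integral is a finite sum over representatives $t_i$ with positive rational weights $r_i$. Choose any $\mu_i\in\Q_{>0}$, and let $\Phi_i$ be the even part of $\Phi(t_i\,\cdot)$, cut off to the set $\{\mu_iQ\in\widehat\Z\}$. Replacing $\Phi(t_i\,\cdot)$ by $\Phi_i$ does not change the sum over $v$.

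\begin{prop}\label{eislift}
With $\sigma=s-\ell-1$, we have an identity of meromorphic functions
\begin{equation}\label{EasTheta}
E_\ell(g,s)=\frac{(4\pi)^\sigma(2\ell)!}{\Gamma(s+\ell)}\sum_ir_i\chi(t_i)|t_i|^s\,\Theta\big(\bE(\cdot,\sigma;\Phi_i)\big)(g),
\end{equation}
where the $i$th term is formed with $\Gamma_{\mu_i}$.
\end{prop}
\begin{proof}
For large $\operatorname{Re}s$, unfold $\bE$. The integral over $0\le x\le\mu_i$ selects the vectors with $Q(v)=0$. It remains to use
\[
\int_0^\infty y^{2\ell+\sigma}G_y(v)\,dy=\Gamma(s+\ell)(4\pi)^{-s-\ell}\varphi_s(v).\qedhere
\]
\end{proof}

\subsection{Abstract Fourier expansion}

\begin{prop}\label{abstract}
Let $\f$ be a form for $\Gamma$ and let $T\ne0$. Write $v=\xi b_1+T/\zeta$. Then
\[
\Theta(\f)_T(g)=\frac{C_\ell(4\pi)^{2\ell+1}}{(2\ell)!}\sum_{\zeta\in E^\times}\int_0^\infty y^{2\ell}\int_{\A_E}c_{Q(T/\zeta)}(y)(v_fg_f)\,G_y(v_\infty g_\infty)\,\psi(\Tr\xi\zeta)\,d\xi\,dy,
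\]
and the sum is finite.
\end{prop}
\begin{proof}
Define a Schwartz function on $V(\A)$ by
\[
\phi_\tau(v)=y^{n+\kappa}\,\f(\tau)(v_fg_f)\,G_y(v_\infty g_\infty)\,e(\bar\tau Q(v_\infty)).
\]
Then $\phi_{\gamma\tau}=\omega(\gamma)\phi_\tau$ for $\gamma\in\Gamma$, and the lift integrates $\sum_v\phi_\tau(v)$ against $y^{-2}dx\,dy$. Put
\[
\phi^\sharp(w;\eta,\zeta)=\int_{\A_E}\phi(\xi b_1+w+\bar\eta b_2)\,\psi(\Tr\xi\zeta)\,d\xi .
\]
By Poisson summation, $\sum_v\phi_\tau(v)=\sum_{w,\eta,\zeta}\phi_\tau^\sharp(w;\eta,\zeta)$, with $w\in V_0$ and $\eta,\zeta\in E$. In this mixed model, $\SL_2$ acts on $w$ by the Weil representation of $V_0$ and on the row $(\eta,\zeta)$ by right multiplication. Therefore
\[
\sum_w\phi_\tau^\sharp(w;(\eta,\zeta)\gamma)=\sum_w\phi_{\gamma\tau}^\sharp(w;\eta,\zeta).
\]

Replacing $g$ by $n(0,\lambda)g$ multiplies $\phi^\sharp_\tau(w;\eta,\zeta)$ by $\psi(-\Tr\lambda\bar\eta\zeta)$. This character of $\bZ$ is trivial exactly when $\eta$ and $\zeta$ are linearly dependent over $\Q$. Since $\Gamma$ is transitive on $\mathbb P^1(\Q)$, the $\bZ$-constant term of $\sum_v\phi_\tau(v)$ is
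\begin{equation}\label{Zterm}
\sum_w\phi_\tau^\sharp(w;0,0)+\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\ \sum_{\zeta\in E^\times}\sum_w\phi_{\gamma\tau}^\sharp(w;0,\zeta).
\end{equation}
As a function of $g$, the term $\phi^\sharp(w;0,\zeta)$ transforms under $\bN(\A)$ by $\chi_{\zeta w}$. So the $T$th coefficient consists of the terms with $w=T/\zeta$. Unfolding the sum over $\gamma$ and integrating over $x$ gives the formula.

To justify the unfolding, note that the finite part confines both $\zeta$ and $T/\zeta$ to lattices. So only finitely many $\zeta$ occur. For each of them, the Gaussian integral $\phi_\tau^\sharp(T/\zeta;0,\zeta)$ is $O(e^{-c(y+1/y)})$ for some $c>0$.
\end{proof}

\section{Rank 2 Fourier coefficients}\label{s:rank2}

\subsection{Non-archimedean components}
For $\iota\in\mathrm{Aut}(\C)$, let $u=u(\iota)\in\widehat\Z^\times$ be defined by $\iota(\psi_f(x))=\psi_f(ux)$.

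\begin{prop}\label{ellrat}
Let $\kappa\ge1$ and $\Gamma=\SL_2(\Z)$, and suppose that $\Phi'$ is $k$-valued. Then $\bE(\tau,\sigma;\Phi')$ is holomorphic at $\sigma=0$, with value
\[
\sum_{m\ge0}c_m\,e(-m\bar\tau)-\delta_{\kappa,2}\,\frac{3}{\pi y}\,\Phi^\natural ,
\]
where $\Phi^\natural$ is the average of $\Phi'$ under $\rho(\Gamma)$. The values of all the $c_m$ lie in one finitely generated $\Z$-submodule of $k$.
\end{prop}
\begin{proof}
Choose $N\ge3$ such that $\Gamma(N)$ fixes $\Phi'$. For a primitive pair $(c,d)$ modulo $N$, let $\gamma_{c,d}\in\SL_2(\Z/N)$ have bottom row $(c,d)$, and put
\[
\mathcal G_{c,d}=\sum_{(c',d')\equiv(c,d)}(c'\bar\tau+d')^{-\kappa}y^\sigma|c'\tau+d'|^{-2\sigma}.
\]
Let $\mathcal G^*_{c,d}$ be the subsum over coprime pairs. Then
\[
\bE=\frac12\sum_{(c,d)}\mathcal G^*_{c,d}\,\rho(\gamma_{c,d})^{-1}\Phi',\qquad
\mathcal G^*_{c,d}=\frac1{|(\Z/N)^\times|}\sum_\eta\sum_{j\in(\Z/N)^\times}\frac{\eta(j)\,\mathcal G_{jc,jd}}{L(\kappa+2\sigma,\eta)} .
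\]
The second formula is M\"obius inversion, and $\eta$ runs over the characters modulo $N$ with $\eta(-1)=(-1)^\kappa$.

By Hecke's expansions \cite{He}, $\mathcal G_{c,d}$ is holomorphic at $\sigma=0$. There $(2\pi i)^{-\kappa}\mathcal G_{c,d}$ is a power series in $e(-\bar\tau/N)$ over the $N$th cyclotomic field, with bounded denominators, and $\iota$ acts on these series by $(c,d)\mapsto(c,ud)$. When $\kappa=2$ there is an additional multiple of $1/y$ which is independent of $(c,d)$. This produces a multiple of $\Phi^\natural/y$, and the constant $-3/\pi$ is that of the level one series $\frac12\sum\mathcal G^*_{c,d}$.

The numbers $\lambda(\eta)=(2\pi i)^\kappa/L(\kappa,\eta)$ are finite and cyclotomic. The classical formula for $L(\kappa,\eta)$ in terms of a Gauss sum gives $\iota\lambda(\eta)=\eta^\iota(u)\lambda(\eta^\iota)$. Hence $\iota$ takes the power series of $\mathcal G^*_{c,d}$ to that of $\mathcal G^*_{u^{-1}c,d}$.

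On the other hand, $\iota\rho(\gamma)\iota^{-1}=\rho\big(\mathrm{diag}(u,1)\gamma\,\mathrm{diag}(u,1)^{-1}\big)$. It suffices to check this on upper and lower unipotent matrices. The former act by multiplication by $\psi_f(bQ)$. The latter are the conjugates of these operators by the Fourier transform, whose normalizing constant cancels. In both cases the formula is immediate.

So if $\iota$ fixes $k$, it takes $\rho(\gamma_{c,d})^{-1}\Phi'$ to $\rho(\gamma_{u^{-1}c,d})^{-1}\Phi'$, and therefore fixes every $c_m$. Finite generation follows because the sums over $(c,d)$, $\eta$ and $j$ are finite.
\end{proof}

Now let $\Gamma=\SL_2(\Z)$, let $\Phi'$ be the characteristic function of $L\otimes\widehat\Z$, and let $\kappa$ be arbitrary. Then $\bE$ takes values in the functions on $L^\#/L$. For $v\in L^\#$ and $c>0$, Shintani's formula \cite[Proposition 1.6]{Shi} reads
\[
(\rho(\gamma)^{-1}\Phi')(v)=i^{n-2}\,|L^\#/L|^{-1/2}\,c^{n+2}\avg_{w\in L/cL}e\big(dQ(v+w)/c\big).
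\]
Put $m=Q(v)$. Summing over $d$ in residue classes modulo $c$, as in \cite{BK}, we find that the coefficient of $e(-mx)$ in $\bE(\tau,\sigma;\Phi')(v)$ is
\begin{equation}\label{BK}
\frac{(-1)^\ell}{\sqrt{D_n}\,d_V}\,S(v,\kappa+2\sigma)\,J_m(y,\sigma),
\end{equation}
where
\begin{align*}
S(v,z)&=\sum_{c\ge1}c^{n+2-z}\sum_{d\in(\Z/c)^\times}\avg_{w\in L/cL}e\Big(\frac{d\,(Q(v+w)-m)}c\Big)=\prod_pS_p(v,z),\\
J_m(y,\sigma)&=i^{-\kappa}y^\sigma\int_\R(x-iy)^{-\kappa}|x+iy|^{-2\sigma}e(mx)\,dx .
\end{align*}
The last integral is classical. For $m>0$ the function $\Gamma(\kappa+\sigma)J_m$ is entire, with value $(2\pi)^\kappa m^{\kappa-1}e^{-2\pi my}$ at $\sigma=0$. For $\kappa=1$ we have $J_0(y,0)=\pi$.

\begin{lemma}\label{local}
Put $\delta_p=(1-\varepsilon_n(p)p^{-z})\sum_{i=0}^{v_p(m)}(\varepsilon_n(p)p^{1-z})^i$. For $m\neq0$,
\[
S_p(v,z)=\begin{cases}
\delta_p&\text{if }p\nmid D_nd_V,\\
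1&\text{if }p\mid D_nd_V\text{ and }v_p(D_nd_Vm)=0,\\
1+p-p\,\delta_p&\text{if }p\mid d_V\text{ and }v_p(m)\ge0,\\
1+\varepsilon_p(\Delta m)\,p^{(1-z)v_p(Dm)}&\text{if }p\mid D_n\text{ and }v_p(Dm)>0.
\end{cases}
\]
For $v=0$ and large $\operatorname{Re}z$ the same holds with $v_p(m)=\infty$, the last line being $1$.
\end{lemma}
\begin{proof}
Let $2j=\dim_{\Q_p}V_p^{\rm an}$ and $c=p^r$. Each hyperbolic plane in $L_p$ contributes $p^{-r}$ to the average. Hence
\begin{equation}\label{Sp}
S_p=\sum_{r\ge0}p^{r(j-z)}\sum_{d\in(\Z/p^r)^\times}\int\psi_p\big(d(m-t)/p^r\big)\,d\lambda(t),
\end{equation}
where $\lambda$ is the image under $Q$ of the invariant probability measure on $v^{\rm an}+L_p^{\rm an}$. It is supported on $m+\Z_p$.

Suppose first that $p\nmid D_n$ and $v\in L_p$. For $r\ge1$ we claim that $\int\psi_p(-dt/p^r)\,d\lambda(t)$ equals $(\varepsilon_n(p)p^{-j})^r$ if $p\nmid d_V$, and $-p$ times this if $p\mid d_V$. For $j=0$ this is trivial. For $j=1$ it follows from the value $(-p)^{-r}$ of the normalized Gauss sum of the unramified norm form. For $j=2$ it follows because $\lambda$ has density $(1+p^{-1})|t|_p$ on $\Z_p$. The first and third lines now result from the identity for Ramanujan sums
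\[
\sum_{r\geq0}(\varepsilon_n(p)p^{-z})^r\sum_{d\in(\Z/p^r)^\times}\psi_p(dm/p^r)=\delta_p .
\]

For the other two lines, put $A_r=p^r\lambda(m+p^r\Z_p)$ and $A_{-1}=0$. The sum over $d$ in \eqref{Sp} equals $A_r-A_{r-1}$. View $V_p^{\rm an}$ as a division algebra with maximal ideal $\mathfrak p$. If $v\notin L_p$, then $v^{\rm an}+L_p^{\rm an}=v^{\rm an}(1+\mathfrak p^i)$ with $i=-v_p(m)$. So $\lambda$ is uniform on $Q(v^{\rm an})\Nm(1+\mathfrak p^i)$.

If $p\mid d_V$, then $i=1$ and $\Nm(1+\mathfrak p)=1+p\Z_p$. If $p\mid D_n$, then $1\le i\le v_p(D)$ and
\[
\Nm(1+\mathfrak p^i)=(1+p^i\Z_p)\cap\ker\varepsilon_p ,
\]
including for $p=2$ \cite[V, \S3]{Se}. The conductor of $\varepsilon_p$ is $p^{v_p(D)}$. So in the second line $\lambda$ is uniform on $m+\Z_p$. Then $A_r=1$ for all $r\ge0$, and $S_p=1$.

In the fourth line, $\lambda$ has density $1+\varepsilon_p(\Delta t)$ on $m+\Z_p$. We have just seen this for $v\notin L_p$. For $v\in L_p$ it follows by decomposing $L_p^{\rm an}$ according to valuations. The average of $\varepsilon_p(\Delta t)$ over $m+p^r\Z_p$ is $0$ for $r<v_p(Dm)$, and $\varepsilon_p(\Delta m)$ otherwise. This gives the fourth line.
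\end{proof}

\subsection{Archimedean components}

\begin{lemma}\label{arch}
If $T\ne0$ and $Q(T)\ge0$, then for $g\in\bG(\R)$
\[
C_\ell\int_\C\varphi_{\ell+1}\big((\xi b_1+T)g\big)\,e(\Tr\xi)\,d\xi=\W_T(g).
\]
\end{lemma}
\begin{proof}
The vector $v=(\xi b_1+T)g$ has $Q(v)\ge0$, so $R\ge\frac12\|v\|^2$. Hence the integral converges absolutely together with its derivatives, and has moderate growth. It transforms by $\chi_T$, and it is killed by $\D^\pm$ by Lemma \ref{schmid}. By (W) it suffices to compute its middle component at $g=1$. There $\alpha=\xi/\sqrt2$ and $\beta=\langle T,u_2\rangle\ne0$.

The middle component of $\varphi_{\ell+1}$ equals $(\partial_\alpha\partial_{\bar\alpha})^\ell R^{-1}$. Indeed, since $R^{-1}$ is harmonic on $\R^4\smallsetminus\{0\}$, each of the two is $R^{-2\ell-1}$ times a harmonic polynomial which is homogeneous of degree $\ell$ in $|\alpha|^2,|\beta|^2$. Such polynomials form a line, and at $\beta=0$ both functions equal $(\ell!)^2|\alpha|^{-2\ell-2}$.

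For Lebesgue measure $d^2\alpha$ and $t>0$ we have $\int_\C R^{-1}e^{it\operatorname{Re}\alpha}d^2\alpha=2\pi K_0(t|\beta|)$. In our case $t=4\sqrt2\pi$ and $d\xi=4\sqrt D\,d^2\alpha$. So the middle component is
\[
C_\ell\cdot4\sqrt D\,(-t^2/4)^\ell\,2\pi K_0(t|\beta|)=K_0(t|\beta|).\qedhere
\]
\end{proof}

\begin{thm}\label{coeff}
Let $T\ne0$ and $Q(T)\ge0$. Let $\f$ be a form whose coefficients $c_{Q(T/\zeta)}$, $\zeta\in E^\times$, do not depend on $y$. Then $\Theta(\f)_T(g)=a_T(g_f)\W_T(g_\infty)$, where
\begin{equation}\label{aT}
a_T(g_f)=\sum_{\zeta\in E^\times}\Nm\zeta^{\ell}\int_{\A_{E,f}}c_{Q(T/\zeta)}\big((\xi b_1+T/\zeta)g_f\big)\,\psi_f(\Tr\xi\zeta)\,d\xi .
\end{equation}
\end{thm}
\begin{proof}
In Proposition \ref{abstract}, the integral over $y$ turns $(4\pi)^{2\ell+1}G_y/(2\ell)!$ into $\varphi_{\ell+1}$. The substitution $\xi_\infty\mapsto\xi_\infty/\zeta$ produces the factor $\Nm\zeta^{\ell+1}\Nm\zeta^{-1}$. Now use Lemma \ref{arch}.
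\end{proof}

\section{Lower rank Fourier coefficients}\label{s:lower}

\subsection{Rank 1 Fourier coefficients}
For $\kappa=1$ and $\kappa\ge3$, the series $\bE(\tau,0;\Phi_i)$ are antiholomorphic, and Theorem \ref{coeff} covers rank $1$ as well. The other two weights need an argument.

\begin{prop}\label{rankone}
Suppose that $\kappa\in\{0,2\}$ and that $E_\ell$ is quaternionic. Then its rank $1$ coefficients are obtained from \eqref{EasTheta} and \eqref{aT} by taking $c_0=\Phi_i$ in the $i$th term.
\end{prop}
\begin{proof}
The constant term of $\bE(\tau,\sigma;\Phi_i)$ has the form $y^\sigma\Phi_i+y^{1-\kappa-\sigma}\Phi_i'(\sigma)$. By Proposition \ref{abstract}, the $T$th coefficient of $E_\ell(g,s)$ splits accordingly as $U(s)+U'(s)$. The term $U$ is holomorphic at $\ell+1$, and its value is the asserted multiple of $\W_T$. So $U'$ is holomorphic there too, and $U'(\ell+1)$ is a multiple of $\W_T$.

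As $T$ is isotropic, for each $r>0$ there is $h\in\mathrm U(V_0)(\R)$ with $Th=r^{-1}T$. The element $(r,h)$ multiplies every vector $\xi b_1+T/\zeta$ by $r^{-1}$. Since $G_y(v/r)=r^{-2\ell}G_{y/r^2}(v)$, left translation by $(r,h)$ multiplies $U'(s)$ by $r^{2(n+1-s)}$. By Lemma \ref{arch} it multiplies $\W_T$ by $r^{2\ell+2}$. Since $\kappa\ne1$, we have $n-\ell\ne\ell+1$. Hence $U'(\ell+1)=0$.
\end{proof}

\subsection{Computation of the constant term}

\begin{prop}\label{ctlift}
If $\kappa\geq0$ and $\f$ is antiholomorphic, then $\Theta(\f)_{\bN}$ equals
\[
F^0(g)=C_\ell\sum_{\xi\in E^\times}c_0(\xi b_1g_f)\,\varphi_{\ell+1}(\xi b_1g_\infty).
\]
\end{prop}
\begin{proof}
Fix $r>0$ and put $\nabla F(g)=F(\m(r)g)-r^2F(g)$. The functions $\phi^\sharp_\tau(w;0,0)$ have degree $2$, so $\nabla$ kills them. By \eqref{Zterm}, applying $\nabla$ to the $\bN$-constant term of $\sum_v\phi_\tau(v)$ gives $\sum_{\Gamma_\infty\backslash\Gamma}b(\gamma\tau)$, where
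\[
b(\tau)=\sum_{\zeta\in E^\times}\nabla\phi_\tau^\sharp(0;0,\zeta)=\sum_{\xi\in E^\times}\nabla\phi_\tau(\xi b_1).
\]
The second equality is Poisson summation, the terms $\zeta=0$ and $\xi=0$ being zero. The first expression decreases rapidly as $y\to0$, and the second as $y\to\infty$. So we may unfold, and the second expression gives $\nabla\Theta(\f)_{\bN}=\nabla F^0$. Thus $\Theta(\f)_{\bN}-F^0$ has degree $2$. It is killed by $\D^\pm$, so it vanishes by (C).
\end{proof}

The Bruhat decomposition gives, as in \cite[Lemmas 3.6--3.8]{KS},
\begin{equation}\label{three}
E_{\ell,\bN}(s)=f_\ell(s)+E^{(1)}(s)+M(s)f_\ell(s).
\end{equation}
The term $E^{(1)}$ comes from the isotropic lines in $V_0$ and is absent if $n=1$. The three terms have degrees $2s$, $2$ and $2(n+1-s)$. A term whose degree at $s=\ell+1$ differs from the other two can be isolated by a polynomial in left translation by $\m(2)$, with coefficients holomorphic at $\ell+1$. So if $E_\ell$ is quaternionic, such a term is holomorphic at $\ell+1$ and its value is killed by $\D^\pm$.

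The intertwining operator $M(s)$ maps to the representation induced from $\chi^*(\nu)|\nu|^{n+1-s}$, where $\chi^*(t)=\chi(\bar t)^{-1}$. The vectors of $\mathbb V_\ell$ fixed by $\bM(\R)\cap K_\infty$ are the multiples of $[u_1^\ell][u_2^\ell]$. Hence the archimedean factor of $M(s)f_\ell$ is a multiple of $\varphi_{n+1-s}(b_1g_\infty)$.

\begin{prop}\label{ct}
Suppose that $\kappa\ge0$ and that $E_\ell$ is quaternionic. If $\kappa\ne1$, then $E_{\ell,\bN}(\ell+1)=f_\ell(\ell+1)$. In all cases the constant term has the form stated in Theorem \ref{main}.
\end{prop}
\begin{proof}
The function $E_{\ell,\bN}(\ell+1)-f_\ell(\ell+1)$ is killed by $\D^\pm$. Fix $g_f$ and restrict it to $\bM(\R)$. By \eqref{three}, its components with $j\ne0$ have degree $2$, and its middle component is killed by $(r\partial_r-2)(r\partial_r-2(n-\ell))$. By (C) it vanishes unless $n-\ell=\ell+1$, that is, unless $\kappa=1$. The Tate integral in $f_\ell(\ell+1)$ lies in $k\cdot L(\ell+1,\chi)$, because its local factors are finite sums of geometric series with terms in $k$. This settles $\kappa\ne1$.

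Let $\kappa=1$, and take all $\mu_i=1$. By Propositions \ref{eislift}, \ref{ellrat} and \ref{ctlift}, the constant term has the form $F^0$ with a $k$-valued function $c_0$. In particular it has degree $2\ell+2$, so $E^{(1)}(\ell+1)=0$. By \eqref{three}, only the characters $\chi'|\cdot|^{\ell+1}$ with $\chi'\in\{\chi,\chi^*\}$ occur in it under left translation by $\m(\A_{E,f}^\times)$. The $\chi'$-component of $F^0$ is
\[
\frac{C_\ell\,\varphi_{\ell+1}(b_1g_\infty)}{\mathrm{vol}(E^\times\backslash\A^\times_{E,f})}\int_{\A_{E,f}^\times}\chi'(t)|t|^{\ell+1}c_0(tb_1g_f)\,dt .
\]
The volume is rational, the integral lies in $k\cdot L(\ell+1,\chi')$, and $L(s,\chi^*)=L(s,\chi^{-1})$.
\end{proof}

\subsection{The weights with $\kappa\le0$}

\begin{prop}\label{negative}
Suppose that $E_\ell$ is quaternionic. If $\kappa<0$, then $E_\ell(g,\ell+1)=0$. If $\kappa=0$, then its rank $2$ coefficients vanish.
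\end{prop}
\begin{proof}
Write $M(s)f_\ell(s)=\sum_je_j(s)f_j'(n+1-s)$. Here the $e_j$ are meromorphic, and the $f_j'(s')$ are finitely many linearly independent standard sections with archimedean factor $\varphi_{s'}(b_1g_\infty)$. The functional equation \cite{BL} says that
\[
E_\ell(g,s)=\sum_je_j(s)\,E(g,n+1-s;f_j'),
\]
where $E(g,s';f'_j)$ is the Eisenstein series of $f_j'$.

Since $n-\ell>\ell+1>1$, the three degrees in \eqref{three} are distinct at $s=\ell+1$. So $M(s)f_\ell$ is holomorphic there, and its value is killed by $\D^\pm$. But $\varphi_{n-\ell}(b_1g_\infty)$ is not killed by $\D^\pm$. Hence every $e_j$ vanishes at $\ell+1$.

By \S\ref{s:eis}, each $E(g,s';f_j')$ is a constant multiple of a series \eqref{EasTheta} divided by $L^S(s',\chi^*)$. This $L$-function is finite and non-zero at $s'=n-\ell$, a point which corresponds to $\sigma=1-\kappa$. If $\kappa<0$, the series $\bE$ converges there. So $E(g,s';f_j')$ is holomorphic there, and $E_\ell(g,\ell+1)=0$. If $\kappa=0$, then $\bE$ has at most a simple pole at $\sigma=1$, with residue independent of $\tau$. So $E_\ell(g,\ell+1)$ is a combination of lifts of constant forms. These have no rank $2$ coefficients by Proposition \ref{abstract}.
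\end{proof}

\subsection{The full Fourier expansion}

\begin{proof}[Proof of Theorem \ref{main}]
Take all $\mu_i=1$. Part (1) follows from Propositions \ref{liftQMF}, \ref{eislift}, \ref{ellrat} and \ref{negative}. The assertion on the constant term is Proposition \ref{ct}.

By Theorem \ref{coeff} and Propositions \ref{ellrat}, \ref{rankone} and \ref{negative}, all the $a_T(g_f)$ are given by \eqref{aT} for a single family $(c_m)$. These $c_m$ lie in one finite-dimensional subspace of $\mathcal S$, and take values in one finitely generated $\Z$-submodule of $k$.

Fix $g_f$. There are fractional ideals $\mathfrak c\subset\mathfrak c'$, independent of $m$ and $w\in V_0$, such that $\xi\mapsto c_m((\xi b_1+w)g_f)$ is supported on $\mathfrak c'\widehat\oo$ and invariant under $\mathfrak c\widehat\oo$. So only $\zeta\in(\mathfrak c\fd)^{-1}$ contribute to \eqref{aT}. For these, $\Nm\zeta^\ell$ has bounded denominator, and $\psi_f(\Tr\xi\zeta)$ is a root of unity of bounded order. This proves the first property.

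Let $\iota\in\mathrm{Aut}(\C/k)$ and $u=u(\iota)$. Applying $\iota$ to \eqref{aT} and substituting $\xi\mapsto u^{-1}\xi$, we get
\[
\iota\big(a_T(g_f)\big)=a_T(\m(u)g_f).
\]
If $g_f\in\bM(\A_f)$, it commutes with $\m(u)$. If moreover $\m(u)$ fixes $\Phi$, the right side equals $a_T(g_f)$. Hence $a_T(g_f)\in k$.
\end{proof}

For $\kappa\ge1$ and $m=Q(T)/\Nm\fa>0$, the numbers in Theorem \ref{levelone} are
\begin{equation}\label{cT}
c_T(m)=(-1)^\ell\,\frac{2\kappa}{|B_{\kappa,\varepsilon_n}|}\,\frac{(D_nm)^{\kappa-1}}{d_V}\prod_p\frac{S_p}{1-\varepsilon_n(p)p^{-\kappa}} .
\end{equation}
Here $S_p$ is the expression of Lemma \ref{local} at $z=\kappa$, with $\varepsilon_p(\Delta m)$ replaced by $\varepsilon_p(\Delta Q(T))$. Almost all factors equal $1$. For example, if $n$ is even and $d_V=1$, then $c_T(m)=-\frac{2\kappa}{B_\kappa}\sigma_{\kappa-1}(m)$.

\begin{proof}[Proof of Theorem \ref{levelone}]
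In \eqref{EasTheta} we may let the ideals $\fb=(t_i^{-1})$ represent the class group. Then $r_i=1/|\oo^\times|$ and $|t_i|=\Nm\fb$. Take $\mu_i=1/\Nm\fb$, so that $\Phi_i$ is the characteristic function of $\fb L\otimes\widehat\Z$. The lattice $(\fb L,Q/\Nm\fb)$ has the local structure described in \S\ref{s:herm}, with the same $d_V$ and with $\Delta/\Nm\fb$ in place of $\Delta$. So Proposition \ref{ellrat}, formula \eqref{BK} and Lemma \ref{local} apply to it.

\emph{The listed cases are quaternionic.} For $\kappa=1$ and $\kappa\ge3$ this is Theorem \ref{main}. Let $\kappa=2$ and $d_V>1$. An $\SL_2(\Z)$-invariant function on $L^\#/L$ is supported where $Q\in\Z$, hence at $0$. It is also an eigenfunction of the Fourier transform, and $L^\#\ne L$, so it vanishes. The same holds for $\fb L$. Thus $\Phi^\natural=0$, and each $\bE(\tau,0;\Phi_i)$ is antiholomorphic. If $\kappa=0$ and $d_V=1$, the lattices are unimodular and $\bE(\tau,0;\Phi_i)=\Phi_i$. In both cases Proposition \ref{liftQMF} applies.

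\emph{The coefficients.} In \eqref{aT}, $\xi$ runs over $\fb\fd^{-1}\widehat\oo$, which has volume $\Nm\fb^{-1}$, and the first factor of the integrand is constant on this set. The integral vanishes unless $\fa=\zeta\fb$ is integral and $T\in\fa L_0^\#$. Each such $\fa$ arises $|\oo^\times|$ times. This gives the formula for $a_T(1)$, where $c_T(m)$ is the coefficient of index $m$ at $T/\zeta$ of the series for $(\fb L,Q/\Nm\fb)$. Formula \eqref{cT} now follows from \eqref{BK}, Lemma \ref{local} and
\[
L(\kappa,\varepsilon_n)=\frac{\sqrt{D_n}}2\Big(\frac{2\pi}{D_n}\Big)^\kappa\frac{|B_{\kappa,\varepsilon_n}|}{\kappa!}.
\]
Each $p^{(\kappa-1)v_p(D_nd_Vm)}S_p$ is an integer, and for $p\nmid d_V$ it remains one after division by $1-\varepsilon_n(p)p^{-\kappa}$. This gives the integrality. For $\kappa\ge2$ we have $0<\delta_p<1+p^{-1}$ when $p\nmid D_n$, so all the $S_p$ are positive. This gives the non-vanishing.

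For $\kappa\ne1$ we have $c_0=\Phi_i$. For $\kappa=1$ we must add the term \eqref{BK} with $m=0$. At a prime $p\mid d_V$ we then have $\delta_p=(1+p^{-1})/2$, so $S_p=p\,\delta_p$. Hence $S(0,1)=d_VL(0,\varepsilon)/L(1,\varepsilon)=d_V\sqrt D/\pi$, and $c_0=(1+(-1)^\ell)\Phi_i$. By Proposition \ref{ctlift} the constant term is $c(0)f_\ell(\ell+1)$. The middle component of $f_\ell(1,\ell+1)$ is
\[
C_\ell\,2^{\ell+1}(\ell!)^2D^{\ell+1}\zeta_E(\ell+1)=\tfrac12\zeta_E'(-\ell),
\]
by the functional equation of $\zeta_E$.

\emph{The other cases are not quaternionic.} For $\kappa<0$, use Proposition \ref{negative}, together with \eqref{three} and $f_\ell(\ell+1)\ne0$.

Let $\kappa=2$ and $d_V=1$. The constant term of $\bE(\tau,0;\Phi_i)$ is $(1-3\mu_i/\pi y)\Phi_i$. Take a non-zero isotropic $T\in L_0$. The terms $1/y$ all have the same sign, so $U'(\ell+1)$ is a non-zero multiple of $\int_\C\varphi_\ell((\xi b_1+T)g)e(\Tr\xi)\,d\xi$. At $g=\m(z)$, $z\in\C^\times$, this is $z\bar z$ times the Fourier transform at $z$ of the non-zero square-integrable function $\xi\mapsto\varphi_\ell(\xi b_1+T)$. So $U'(\ell+1)\ne0$, and the proof of Proposition \ref{rankone} shows that $E_\ell$ is not quaternionic.

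Finally let $\kappa=0$, and suppose that $d_V$ has $j\ge1$ prime factors. For $m>0$, Lemma \ref{local} shows that $S(v,2\sigma)$ is $\zeta(2\sigma)^{-1}\prod_{p\mid d_V}(1-p^{-2\sigma})^{-1}$ times a function which is positive at $\sigma=0$. So $\sigma^{j-1}$ times \eqref{BK} tends to a non-zero real multiple of $e^{-2\pi my}$, with a sign independent of $v$ and $\fb$. Take $T\in L_0$ with $Q(T)>0$. By Proposition \ref{abstract} and Lemma \ref{arch}, $\sigma^{j-1}E_{\ell,T}(g_\infty,s)$ tends to a non-zero multiple of $\W_T$. Thus $E_\ell$ has either a pole or a non-zero coefficient of rank $2$, and Proposition \ref{negative} applies.
\end{proof}

\section{The Saito--Kurokawa type lift}\label{s:SK}

In this section we adopt the hypotheses of \cite{KS}: $D$ is odd, $n\equiv2\bmod4$, and $V$ is split at all primes. Let $\Lambda_0\subset V_0$ be self-dual for the Hermitian form. Put $\Lambda=\oo b_1\oplus\Lambda_0\oplus\oo b_2$, and let $K_f=\prod K_p$ be its stabilizer in $\bG(\A_f)$. Write $T'=\sqrt{-D}\,T$ for the index used in \cite{KS}.

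Let $h=\sum c_h(m)e(m\tau)$ be a normalized Hecke eigenform of weight $\kappa$ on $\SL_2(\Z)$, with Satake parameters $\alpha_p^{\pm1}$. For $Q(T)>0$ and $g_f\in n_f\,(z,x)K_f$, with $n_f\in\bN(\A_f)$ and $(z,x)\in\bM(\A_f)$, Kim and Shan put
\[
A_h(T')(g_f)=|z|^{\frac{n+1}2}\chi_T(n_f)\,Q(T')^{\frac{\kappa-1}2}\prod_p\widetilde Q_{z_pT'x_p,\,p}(\alpha_p).
\]
The $\widetilde Q$ are Laurent polynomials independent of $\ell$. We use two facts from \cite[(4.1), Theorem 4.18, \S6]{KS}.
\begin{itemize}
\item If $T'\in\Lambda_0$ and $Q(T')=1$, then $A_h(T')(1)=1$.
\item Let $\ell>n$, and let $h$ be the Eisenstein series, so that $\alpha_p=p^{(\kappa-1)/2}$. Then the rank $2$ coefficients of the series $E_\ell$ attached to $\Lambda$ and $\chi=1$ equal $A_h(T')(g_f)$, up to a constant independent of $T$ and $g_f$.
\end{itemize}
The following is the precise form of Theorem \ref{SKintro}. It does not require $\ell>n$.

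\begin{thm}
If $h$ is cuspidal, there is a cuspidal quaternionic modular form $F_h$ of weight $\ell$ and level $K_f$ with $a_T(g_f)=A_h(T')(g_f)$ for all $T$ with $Q(T)>0$. It generates an irreducible representation of $\bG(\A_f)$, and it is a Hecke eigenform at every prime. Moreover
\begin{equation}\label{maass}
a_T(1)=\sum_{\fa\subset\oo,\ T'\in\fa\Lambda_0}\Nm\fa^\ell\sum_{d\mid D}d^{\kappa/2}\,c_h\Big(\frac{Q(T')}{d\,\Nm\fa}\Big).
\end{equation}
\end{thm}
\begin{proof}
\emph{Construction.} For now $h$ may also be the Eisenstein series. For $d\mid D$ let $\fd_d$ be the ideal of norm $d$, and put
\[
\Psi=\sum_{d\mid D}d^{-n/2}\,\mathrm{Char}\{v\in\fd_d^{-1}\Lambda\otimes\widehat\Z:\ Q(v)\in\widehat\Z\}.
\]
At $p\mid D$, the function $\mathrm{Char}(\Lambda_p)$ is fixed by $\Gamma_0(p)$, and the Weyl element sends it to $p^{-(n+2)/2}\mathrm{Char}(\fd^{-1}\Lambda_p)$. So $\Psi_p$ is the sum of its translates over $\SL_2(\Z_p)/\Gamma_0(p)$, and $\Psi$ is fixed by $\SL_2(\widehat\Z)$. Let $\fb=(t^{-1})$. The same argument for $(\fb\Lambda,Q/\Nm\fb)$ shows that $\Psi(t\,\cdot)$ is fixed by $\Gamma_{1/\Nm\fb}$. Define
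\[
F_h=\frac{D^{\ell+1}}{|\oo^\times|}\sum_\fb\Nm\fb^{\ell+1}\,\Theta\big(h(-\Nm\fb\,\bar\tau)\,\Psi(t\,\cdot)\big),
\]
where $\fb$ runs over representatives of the class group. This is a quaternionic modular form of level $K_f$. Putting $a=\zeta/t$ in \eqref{aT}, we obtain
\begin{equation}\label{adelic}
a_T(g_f)=D^{\ell+1}\int_{\A_{E,f}^\times}|a|^{-\ell}c_h\big(|a|Q(T)\big)\int_{\A_{E,f}}\Psi\big((\xi b_1+T/a)g_f\big)\psi_f(\Tr\xi a)\,d\xi\,da .
\end{equation}
Take $g_f=1$ and consider the term $d$ of $\Psi$. The inner integral runs over a set of volume $d/D$, and it forces $(a)=\fa\fd_d\fd^{-1}$ with $\fa$ integral and $T'\in\fa\Lambda_0$. This gives \eqref{maass}.

\emph{Comparison with $A_h$.} For an integer $m\geq1$ we have
\[
c_h(m)=m^{\frac{\kappa-1}2}\prod_p\sum_{i=0}^{v_p(m)}\alpha_p^{v_p(m)-2i},
\]
and $\frac{\kappa-1}2-\ell=\frac{1-n}2$. So \eqref{adelic} is $Q(T')^{(\kappa-1)/2}$ times a Laurent polynomial in finitely many $\alpha_p$, which depends on $T$ and $g_f$ but not on $\ell$ or $h$. The same is true of $A_h(T')(g_f)$.

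Let $h$ be the Eisenstein series and $\ell>n$. By Proposition \ref{eislift}, $F_h$ is a multiple of the series $E_\ell$ attached to $\Psi$. On the cone $Q=0$, the function $\Psi$ is a combination of dilates of $\mathrm{Char}(\Lambda\otimes\widehat\Z)$. So $F_h$ is a multiple of the series attached to $\Lambda$, and $a_T(g_f)$ is a constant times $A_h(T')(g_f)$.

The lattice $\Lambda_0$ is indefinite of $\Z$-rank at least $4$ and represents $1$ locally, so it contains a vector $T'$ with $Q(T')=1$. Evaluating \eqref{maass} there shows that the constant is $1$. Thus the two Laurent polynomials agree at $(p^{(\kappa-1)/2})_p$ for all large even $\kappa$. Distinct monomials give distinct exponential functions of $\kappa$, so the polynomials are equal. This proves $a_T(g_f)=A_h(T')(g_f)$ for every $h$.

\emph{Cuspidality.} Let $F=\Theta(\f)$ with $\f$ antiholomorphic and $c_0=0$. By Proposition \ref{ctlift} and Theorem \ref{coeff}, $F_{\bN}$ and all the rank $1$ coefficients vanish. Up to conjugacy, the other maximal parabolic subgroup is the stabilizer of a plane $Eb_1\oplus Ew$ with $w\in V_0$ isotropic. Its unipotent radical contains the normal subgroup $\{n(a,\lambda):a\perp w\}$. The constant term along this subgroup is $F_{\bN}+\sum_{T\in E^\times w}F_T=0$. So $F$ is cuspidal. In particular $F_h$ is cuspidal when $h$ is, which we assume from now on.

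\emph{Irreducibility.} Let $\bH$ be the quasi-split group $\mathrm U(1,1)$, generated by $\SL_2$ and the elements $\mathrm{diag}(t,\bar t^{-1})$. As $\dim V$ is even, $\omega$ extends to $\bH(\A)$, these elements acting by $\phi(v)\mapsto|t|^{(n+2)/2}\phi(tv)$ \cite{Ku}. Pull back the adelic form of $h$ along the map $\bH\to\mathrm{PGL}_2$ with $\mathrm{diag}(t,\bar t^{-1})\mapsto\mathrm{diag}(\Nm t,1)$, and call the result $\phi_h$.

The function $\phi_h$ generates an irreducible representation $\pi=\otimes\pi_p$ of $\bH(\A_f)$. Indeed, the image of $\bH(\Q_p)$ has index at most $2$. For $p\nmid D$ it contains $\mathrm{PGL}_2(\Z_p)$, so the spherical vector lies in one irreducible summand of the restriction. For $p\mid D$, an unramified representation is not isomorphic to its twist by $\varepsilon_p$, so the restriction is irreducible.

Let $\mathcal V$ be the span of the theta lifts from $\bH$ of the elements of $\pi$, with our archimedean test function and all $\Phi\in\mathcal S$. Integrate first over $\SL_2(\Q)\backslash\SL_2(\A)$ and then over $t$. This writes each lift as a finite sum of lifts $\Theta(\f)$ with $\f$ antiholomorphic and $c_0=0$. For the pair $(\phi_h,\Psi)$, the term $t$ carries the factor $\Nm\fb^{(n+2)/2+\kappa/2}=\Nm\fb^{\ell+1}/\mu$, where $\mu=1/\Nm\fb$. So this lift is a non-zero multiple of $F_h$.

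Thus $\mathcal V$ contains $F_h$ and consists of cusp forms, so it is unitarizable. It is also a quotient of the restricted tensor product of the full local theta lifts of the $\pi_p$. By Howe duality \cite{GT,Mi}, each of these has finite length and its maximal semisimple quotient is irreducible. A unitarizable quotient of such a local lift is semisimple. Hence $\mathcal V$ is a quotient of the restricted tensor product of these irreducible quotients, and so it is irreducible (cf.\ \cite[\S7]{KR}).

\emph{Hecke operators.} Let $\mathcal T$ belong to the Hecke algebra of $(\bG(\Q_p),K_p)$. Since $\bG(\Q_p)=\bP(\Q_p)K_p$, it acts on the Eisenstein series attached to $\Lambda$ by a scalar $\lambda(p^{(\kappa-1)/2})$, where $\lambda$ is a Laurent polynomial independent of $\ell$. The interpolation argument above then shows that $\mathcal TF_h-\lambda(\alpha_p)F_h$ has no rank $2$ coefficients, so its $\bZ$-constant term is zero. The map $F\mapsto F_{\bZ}$ is non-zero on the irreducible module $\mathcal V$, hence injective. Therefore $\mathcal TF_h=\lambda(\alpha_p)F_h$.
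\end{proof}

\end{document}
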